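# Duality for algebras of partial functions without antidomain

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean proved that algebras of partial functions with composition, antidomain, range and override are dual to Stone étale categories whose arrows are epimorphisms. We prove a duality that assumes only composition and update, and that covers all homomorphisms. No weaker signature admits a duality of the same form. With restriction, override and zero, the duals are étale semicategories over Priestley spaces, and any combination of domain, identity, minus, antidomain, intersection and range can be added. We also obtain finite axiomatisations, including one for composition, override and update, and one for composition, domain, range, override and zero.

## 1. Introduction

We compose from left to right, and algebras are nonempty. We use the following operations on partial functions on a set:

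- composition $a;b$, intersection $a\cap b$, the empty function $0$ and the identity $1$;
- *override* $a\sqcup b$, equal to $a$ on $\operatorname{dom}a$ and to $b$ elsewhere;
- *restriction* $a\rhd b$, which is $b$ restricted to $\operatorname{dom}a$;
- *update* $a[b]=a\rhd(b\sqcup a)$, which has the domain of $a$ and takes the value of $b$ wherever possible;
- *minus* $a-b$, which is $a$ restricted to the complement of $\operatorname{dom}b$;
- $\mathsf D(a)$, $\mathsf A(a)$ and $\mathsf R(a)$, the identity functions on the domain of $a$, on its complement, and on the range of $a$.

An algebra is *representable* if it is isomorphic to an algebra of partial functions with these operations.

### Previous results

McLean [9] proved that representable $\{;,\mathsf A,\mathsf R,\sqcup\}$-algebras are dual to Stone étale categories all of whose arrows are epimorphisms. His proof uses the axiomatisation of Hirsch, Jackson and Mikulás [5]. The strongest related results I know are these.

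- Cockett and Garner [4] give a general correspondence between join restriction categories and source-étale categories. It uses a domain operation and joins of compatible families.
- Kudryavtseva [8] matches Boolean restriction semigroups with local units with ample categories, and Boolean range semigroups with ample categories whose target map is open. This removes compactness and the epimorphism condition from [9].
- Bice, Jones and Kudryavtseva [2] represent semi-Boolean restriction semigroups, which have meets but need not have local units. Borlido, Kudryavtseva and McLean [3] treat difference–restriction algebras with operators.
- Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva [1] give a Priestley duality for $\{\rhd,\sqcup,0\}$. It has no composition and covers proper homomorphisms.

The results in [2, 3, 8, 9] require relative complements of domains. The theory in [4] does not. However, without complements override is additional structure, which compatible joins do not determine (Example 2 in Section 8). Override has recently been studied as such additional structure in [12].

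Jackson and Stokes axiomatised override and update without composition [6], and many signatures with composition [7]. They note in [7, §2] that their method does not handle restriction with just override or just update unless intersection is also present.

### What is new

**Theorem A** is a duality for all representable algebras with composition and update. It assumes no domain operation, complements, joins, zero or units. Any algebra consisting of all continuous sections over a prescribed family of clopen sets is closed under update. So update cannot be omitted from a theorem of this form.

**Theorem B** describes the duals in order-topological terms for every signature between $\{;,\rhd,\sqcup,0\}$ and the full list above. McLean's theorem is one case. Without antidomain his epimorphism condition is no longer necessary, and we find the exact replacement.

**Theorem C** gives finite axiomatisations. To my knowledge these are new for $\{;,\sqcup,[\,]\}$, $\{;,\rhd,[\,]\}$, $\{;,\rhd,\sqcup\}$ and $\{;,\mathsf D,\mathsf R,\sqcup,0\}$.

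The proofs use only standard topology and Birkhoff's subdirect representation theorem. The use of germs and cofunctors follows [4, 8].

## 2. Statement of results

An **étale semicategory** $C$ consists of:

- a Stone space $X$ of objects and a space $E$ of arrows;
- a local homeomorphism $d:E\to X$, not necessarily onto, and a continuous map $r:E\to X$;
- a continuous associative product $pq$, defined when $r(p)=d(q)$, with $d(pq)=d(p)$ and $r(pq)=r(q)$.

Write $E_x=d^{-1}(x)$. An arrow $i:x\to x$ is an *identity* if $iq=q$ and $pi=p$ whenever these products are defined. An object has at most one identity and may have none. An arrow $p$ is *epi* if $pq=pq'$ implies $q=q'$.

A **cofunctor** $(f,\ell):C\to C'$ consists of continuous maps $f:X\to X'$ and
$$\ell:\{(x,p)\in X\times E':f(x)=d(p)\}\to E$$
such that
$$d\ell(x,p)=x,\qquad f(r\ell(x,p))=r(p),\qquad \ell(x,pq)=\ell(x,p)\,\ell(r\ell(x,p),q).$$
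Cofunctors compose by composing the object maps and lifting twice.

### The general duality

A signature $\sigma$ is **basic** if $\{;,[\,]\}\subseteq\sigma\subseteq\lambda$, where $\lambda=\{;,[\,],\sqcup,\rhd,0\}$. Its operations other than composition are called *pointwise*.

Let $\Lambda$ be a nonempty family of clopen subsets of $X$. A **section** is a continuous map $s:U\to E$ with $U\in\Lambda$ and $d(s(x))=x$ for all $x\in U$. Put
$$s^*V=\{x\in\operatorname{dom}s:r(s(x))\in V\},\qquad \Lambda_x=\{U\in\Lambda:x\in U\}.$$
We call $(C,\Lambda)$ a **$\sigma$-space** if it satisfies the following three conditions.

**(Λ1)** $\bigcup\Lambda=d(E)$, and $x\mapsto\Lambda_x$ is injective. The family $\Lambda$ is closed under $\cup$ if $\sqcup\in\sigma$, is closed under $\cap$ if $\rhd\in\sigma$, and contains $\emptyset$ if $0\in\sigma$.

**(Λ2)** $s^*V\in\Lambda$ for every section $s$ and every $V\in\Lambda$.

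**(Λ3)** Every thin prime subset of $\Lambda$ equals $\Lambda_x$ for some $x\in X$.

Here $\tau\subseteq\Lambda$ is *prime* if its indicator function preserves whichever of $\cup,\cap,\emptyset$ are required in (Λ1). It is *thin* if there is $\tau'\subseteq\Lambda$ such that, for all sections $s$ and all $V\in\Lambda$,
$$s^*V\in\tau\iff \operatorname{dom}s\in\tau\ \text{ and }\ V\in\tau'.$$
Condition (Λ3) is an analogue of sobriety.

A *morphism* of $\sigma$-spaces is a cofunctor with $f^{-1}(U)\in\Lambda$ for all $U\in\Lambda'$.

The sections form a $\sigma$-algebra $\Gamma(C)$. Its pointwise operations are those of partial functions $X\to E$, and composition is
$$(s;t)(x)=s(x)\,t(r(s(x)))\qquad\text{for }x\in s^*(\operatorname{dom}t).$$
A morphism $(f,\ell):C\to C'$ induces $h:\Gamma(C')\to\Gamma(C)$ by
$$h(s)(x)=\ell(x,s(f(x)))\qquad\text{for }x\in f^{-1}(\operatorname{dom}s).\tag{1}$$

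**Theorem A.** *For every basic $\sigma$, the functor $\Gamma$ is a dual equivalence between the category of $\sigma$-spaces and the category of representable $\sigma$-algebras with all homomorphisms.*

### The Priestley duality

A *Priestley space* is a partially ordered compact space in which $x\not\le y$ implies that some clopen up-set contains $x$ but not $y$.

A **Priestley semicategory** is an étale semicategory whose object space is a Priestley space with a least element $\bot$, such that $d(E)=X\setminus\{\bot\}$ and
$$d(p)<d(q)\implies r(p)\le r(q).\tag{M}$$
Here $\Lambda$ is the family of all clopen up-sets omitting $\bot$. Morphisms are cofunctors with $f$ monotone and $f(\bot)=\bot$.

We say that $C$ is *unital on* $Y\subseteq X$ if every object in $Y$ has an identity and the identities of $C$ form an open set. For a section $s$, put $\operatorname{ran}s=r(s(\operatorname{dom}s))$.

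An arrow $p:x\to y$ is **shadowed** if there is $z>x$ such that every arrow with source $z$ has target $y$.

**Theorem B.** *Let $\varepsilon\subseteq\{\mathsf D,1,-,\mathsf A,\cap,\mathsf R\}$. The category of representable $(\lambda\cup\varepsilon)$-algebras with all homomorphisms is dual to the category of Priestley semicategories and morphisms satisfying the following conditions for each operation in $\varepsilon$.*

| Operation | Condition on $C$ | Condition on $(f,\ell):C\to C'$ |
|---|---|---|
| $\mathsf D$ | unital on $X\setminus\{\bot\}$ | identities lift to identities |
| $1$ | as for $\mathsf D$, and $\bot$ is isolated | as for $\mathsf D$, and $f^{-1}(\bot)=\{\bot\}$ |
| $-$ | $X\setminus\{\bot\}$ is an antichain | none |
| $\mathsf A$ | as for $1$ and $-$ | as for $1$ |
| $\cap$ | $E$ is Hausdorff, all arrows are epi, and $E_y$ is a singleton whenever $\bot<x<y$ | each $\ell(x,\cdot)$ is injective |
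| $\mathsf R$ | unital on $r(E)$, $\operatorname{ran}s\in\Lambda$ for all sections $s$, and all unshadowed arrows are epi | identities lift to identities, and (L) holds |

*Condition* (L) *says: if $p$ is an unshadowed arrow of $C'$ and $f(y)=r(p)$, then some lift $\ell(x,p)$ has target $y$.*

**Theorem C.** *The representable algebras are axiomatised by finitely many quasi-identities for every basic signature containing $\sqcup$ or $\rhd$, and for every signature in Theorem B.*

The axioms are given in Sections 5 and 7. I do not settle finite axiomatisability for the two remaining basic signatures, $\{;,[\,]\}$ and $\{;,[\,],0\}$.

## 3. Sections and states

Since $d$ is a local homeomorphism, sections have open images, and any two sections agree on an open set. We also use the following fact.

**Gluing.** If $G\subseteq E$ is open and $W\subseteq d(G)$ is clopen, then $d$ has a continuous right inverse $W\to G$. It can be chosen to pass through finitely many prescribed arrows of $G$ with distinct sources in $W$.

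To see this, cover $W$ by finitely many clopen sets carrying local inverses, and make the cover disjoint. In particular, in a $\sigma$-space every $U\in\Lambda$ is the domain of a section, and every arrow lies on a section.

**Lemma 1.** *If $C$ is a $\sigma$-space, then $\Gamma(C)$ is representable.*

*Proof.* Adjoin a formal identity at each object that lacks one. Let $E_x^+$ be the set of arrows from $x$ in the resulting category. Fix a set $K$ with $|K|\ge2$ and $|K|>|E_x|$ for all $x$, and put
$$B=\{(x,\varphi):x\in X,\ \varphi:E_x^+\to K\}.$$
An arrow $p:x\to y$ acts by
$$(x,\varphi)\,p=(y,\ q\mapsto\varphi(pq)).$$
This action respects products, and identities act trivially.

Define $\rho(s)(x,\varphi)=(x,\varphi)\,s(x)$ for $x\in\operatorname{dom}s$. Then $\rho$ preserves composition and the pointwise operations, and $\rho(s)$ determines $\operatorname{dom}s$. If $p,p'\in E_x$ and $\varphi(p)\ne\varphi(p')$, then $(x,\varphi)p\neq(x,\varphi)p'$, as one sees by evaluating at the identity of the target. Hence $\rho$ is injective. ∎

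For a set $T$, regard $T_*=T\cup\{*\}$ as the set of partial functions from a one-point set to $T$, with $*$ meaning undefined. It carries the pointwise operations. For example, $a[b]=b$ if $a,b\ne *$, and $a[b]=a$ otherwise.

A **valuation** of a $\sigma$-algebra $S$ is a map $v:S\to T_*$ preserving the pointwise operations. Its *support* is $\{a:v(a)\neq *\}$. We identify valuations that differ by a renaming of values. A **state** is a valuation such that, for all $a,b,c$,
$$v(a)=*\implies v(a;c)=*,\qquad v(a)=v(b)\implies v(a;c)=v(b;c).$$
Evaluation at a point is a state of any algebra of partial functions, and also of $\Gamma(C)$.

Jackson and Stokes [6] observed that update alone can patch functions along Boolean combinations of domains. We use this in the following form. For finite lists $P,Q$, define a term $\pi_{P,Q}(a,b)$ in three steps:

1. Start with $z=a[b]$.
2. For each $g\in P$ in turn, replace $z$ by $a[g[z]]$.
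3. For each $g\in Q$ in turn, replace $z$ by $z[g[a]]$.

**Lemma 2.** *In $T_*$ we have $\pi_{P,Q}(a,b)=b$ if $a$, $b$ and all members of $P$ are defined and no member of $Q$ is. Otherwise $\pi_{P,Q}(a,b)=a$.*

*Proof.* If $a=*$, then $z=*$ throughout. Otherwise $z$ is always defined. In that case $a[g[z]]$ is $z$ if $g$ is defined and $a$ if not, while $z[g[a]]$ is $a$ if $g$ is defined and $z$ if not. ∎

For finite lists $P,Q$ of sections, let $W(P,Q)$ be the clopen set of objects at which all members of $P$ are defined and no member of $Q$ is.

**Lemma 3.** *Let $C$ be a $\sigma$-space and $v$ a state of $\Gamma(C)$. There is a unique $x\in X$ such that $v$ has support $\{s:x\in\operatorname{dom}s\}$. Moreover, $s(x)=t(x)$ implies $v(s)=v(t)$.*

*Proof.* Sections $s,t$ with equal domains satisfy $s[t]=t$. So the support of $v$ is $\{s:\operatorname{dom}s\in\tau\}$ for some $\tau\subseteq\Lambda$. This set $\tau$ is prime because $v$ is a valuation.

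Let $\mathcal W$ consist of the sets $W(P,Q)$ with $P$ inside the support and $Q$ outside it. This family is closed under finite intersections, and $\bigcap\mathcal W=\{x:\Lambda_x=\tau\}$. We claim:

(†) If $s,t$ lie in the support and agree on $W\cap\operatorname{dom}s\cap\operatorname{dom}t$ for some $W\in\mathcal W$, then $v(s)=v(t)$.

Indeed, for $W=W(P,Q)$, Lemma 2 gives both $\pi_{P,Q}(s,t)=s$ and $v(\pi_{P,Q}(s,t))=v(t)$.

Suppose $\bigcap\mathcal W$ is empty. By compactness $\emptyset\in\mathcal W$, so by (†) the state $v$ is constant on its support. By the definition of a state, $v(s;t)$ is then independent of $s$ for $s$ in the support, and is $*$ for all other $s$. Thus $\tau$ is thin, which contradicts (Λ3).

Hence $\bigcap\mathcal W=\{x\}$ for a unique $x$, by (Λ1). By compactness, $\mathcal W$ is a neighbourhood base at $x$. The last assertion now follows from (†). ∎

## 4. Proof of Theorem A

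**Proposition 4.** *Let $S$ be a $\sigma$-algebra such that*

1. *composition is associative, and each map $c\mapsto a;c$ preserves the pointwise operations;*
2. *states separate the elements of $S$.*

*Then $S\cong\Gamma(C)$ for some $\sigma$-space $C$.*

*Proof.* **Objects.** Encode a state by its support and its kernel, as a point of $2^S\times2^{S\times S}$. Each condition defining a state involves finitely many coordinates, so the states form a compact set. Their supports therefore form a closed subspace $X$ of $2^S$. Put
$$U_a=\{x\in X:a\in x\},\qquad\Lambda=\{U_a:a\in S\}.$$

**Arrows.** For $a,b\in x$, write $a\sim_xb$ if $v(a)=v(b)$ for every state $v$ with support $x$. The set of $x\in U_a\cap U_b$ with $a\not\sim_x b$ is the projection of a compact set of states. Hence $\{x:a\sim_xb\}$ is open.

Let $E$ be the disjoint union of the quotient sets $x/{\sim_x}$, with projection $d:E\to X$. Let $\hat a(x)$ be the class of $a$ at $x$. The sets $\hat a(W)$, for open $W\subseteq U_a$, form a basis for a topology on $E$. In this topology $d$ is a local homeomorphism and each $\hat a:U_a\to E$ is continuous.

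**Products.** If $v$ is a state with support $x$, then by hypothesis 1 the map $v^a(c)=v(a;c)$ is a state. Its support is $x\cdot a=\{c:a;c\in x\}$. Define
$$r(\hat a(x))=x\cdot a,\qquad \hat a(x)\,\hat c(x\cdot a)=\widehat{a;c}\,(x).$$
These do not depend on the representative $a$, by the definition of a state. The product does not depend on the representative $c$, because $c\sim_{x\cdot a}c'$ implies $v^a(c)=v^a(c')$ for every state $v$ with support $x$. Associativity in $S$ gives associativity of the product and the rule $r(pq)=r(q)$.

We have $\hat a^*U_c=U_{a;c}$, so $r$ is continuous. On the open set of composable pairs $(p,q)$ with $p$ on $\hat a$ and $q$ on $\hat c$, the product equals $\widehat{a;c}\,(d(p))$. So the product is continuous too.

**The isomorphism.** The map $a\mapsto\hat a$ preserves composition by construction. It preserves the pointwise operations because every state does. It is injective by hypothesis 2.

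Let $s$ be a section with domain $U_{a_0}$. Near each point it agrees with some $\hat b$. By compactness, $U_{a_0}$ is a union of finitely many basic clopen sets $W(\hat P_i,\hat Q_i)$, $1\le i\le k$, on each of which $s$ agrees with some $\hat b_i$. Put $a_i=\pi_{P_i,Q_i}(a_{i-1},b_i)$. Lemma 2 gives $\hat a_k=s$. So $a\mapsto\hat a$ is onto, and (Λ1) and (Λ2) follow.

Finally, let $\tau$ be thin and prime. Define $v(a)=1$ if $U_a\in\tau$, and $v(a)=*$ otherwise. Primeness makes $v$ a valuation, and thinness makes it a state. Its support $x$ satisfies $\Lambda_x=\tau$. This proves (Λ3). ∎

*Proof of Theorem A.* The cofunctor laws show that (1) defines a homomorphism, and the construction is functorial. By Lemma 1, $\Gamma$ takes representable values. Every representable algebra satisfies the hypotheses of Proposition 4, since evaluations at points are states. So $\Gamma$ is essentially surjective.

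It remains to show that each homomorphism $h:\Gamma(C')\to\Gamma(C)$ comes from a unique morphism. For $x\in X$, the map $s\mapsto h(s)(x)$ is a state of $\Gamma(C')$. By Lemma 3 there are unique maps $f$ and $\ell$ with
$$\operatorname{dom}h(s)=f^{-1}(\operatorname{dom}s),\qquad \ell(x,s(f(x)))=h(s)(x).$$

The first equation gives $f^{-1}(U)\in\Lambda$ for $U\in\Lambda'$. The members of $\Lambda'$ and their complements generate the topology of $X'$, so $f$ is continuous. The second equation shows that $\ell$ is continuous on the open set of pairs $(x,p)$ with $p$ on $s$, and these sets cover the domain of $\ell$.

Let $p=s(f(x))$. Clearly $d\ell(x,p)=x$. For any section $t$ we have $h(s);h(t)=h(s;t)$. Comparing domains at $x$ gives
$$f(r\ell(x,p))\in\operatorname{dom}t\iff r(p)\in\operatorname{dom}t,$$
so $f(r\ell(x,p))=r(p)$ by (Λ1). Comparing values at $x$ gives the third cofunctor law. ∎

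## 5. Finite axioms for basic signatures

### Update alone

The following identities hold in $T_*$, as one checks by considering which variables are defined. Hence they hold for partial functions.

$$\begin{aligned}
&\text{(U1)}\ \ a[a]=a &&\text{(U2)}\ \ a[b][a]=a\\
&\text{(U3)}\ \ a[a[b][c]]=a[b][c] &&\text{(U4)}\ \ a[b][e]=a[e][b[e]]\\
&\text{(U5)}\ \ a[e][e]=a[e] &&\text{(U6)}\ \ a[e][e[a]]=a\\
&\text{(U7)}\ \ e[b[a[c]]]=e[b[a[e[a[c]]]]]\quad &&\text{(U8)}\ \ e[a[c][b]]=e[a[e[a[c]]][b]]\\
&\text{(U9)}\ \ b[a[e[a[b]]]]=b[a[e[b]]]
\end{aligned}$$

Write $a\equiv b$ for $a[b]=b$. For partial functions this means that the domains are equal. An *update-valuation* is a map to some $T_*$ that preserves update.

**Lemma 5.** *In an algebra satisfying* (U1)–(U9)*, the relation $\equiv$ is an equivalence, the supports of update-valuations are exactly the unions of $\equiv$-classes, and update-valuations separate elements.*

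*Proof.* Reflexivity, symmetry and transitivity follow from (U1), (U2) and (U3) respectively. Also $a\equiv a[c]$, by (U1) and (U3). Hence every union of classes supports an update-valuation with at most one defined value. Conversely, every support is a union of classes, since $v(a[b])$ is defined exactly when $v(a)$ is.

For separation, Birkhoff's theorem lets us assume that $(S,[\,])$ is subdirectly irreducible. For $e\in S$, put
$$\eta_e=\{(a,a'):a[e]=a'[e]\},\qquad\theta_e=\{(a,a'):a\equiv a',\ e[a]=e[a']\}.$$
By (U4), $\eta_e$ is a congruence.

Let $(a,a')\in\theta_e$. Applying (U7) and (U8) with $c=a$ and with $c=a'$ gives $e[b[a]]=e[b[a']]$ and $e[a[b]]=e[a'[b]]$. Also $b[a]\equiv b[a']$ and $a[b]\equiv a'[b]$. So $\theta_e$ is a congruence too. By (U6), $\eta_e\cap\theta_e$ is equality. Hence one of $\eta_e,\theta_e$ is equality.

Let $Z$ be the set of $e$ for which $\eta_e$ is equality. For $e\in Z$ and any $a$, (U5) gives $a[e]=a$, and then (U2) gives $e[a]=e[a][e]=e$. In particular, the $\equiv$-class of $e$ is $\{e\}$.

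For $a,b,e\notin Z$, both $\theta_b$ and $\theta_a$ are equality. Cancelling first $b$ and then $a$ in (U9) gives $e[a[b]]=e[b]$. So, for fixed $e\notin Z$, the map
$$v(a)=e[a]\quad(a\notin Z),\qquad v(a)=*\quad(a\in Z)$$
is an update-valuation. Distinct equivalent elements lie outside $Z$, and $v$ separates them because $\theta_e$ is equality. Inequivalent elements are separated by the first paragraph. ∎

### Adding composition

A *clause* $P\vdash Q$ asserts that if all terms in $P$ are defined, then some term in $Q$ is defined. Put $m=a[b];c$. The following clauses hold at every point for partial functions:
$$a;c\vdash a,\qquad m,\,b\vdash b;c,\qquad a,\,b;c\vdash m,\qquad m\vdash b,\,a;c,\qquad a;c\vdash b,\,m.\tag{2}$$
We add the following clauses when the corresponding operation is in $\sigma$:

- $a\vdash a\sqcup b$, and $b\vdash a\sqcup b$, and $a\sqcup b\vdash a,b$;
- $a\rhd b\vdash a$, and $a\rhd b\vdash b$, and $a,b\vdash a\rhd b$;
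- $0\vdash$, with empty right-hand side.

Suppose $\sigma$ contains $\sqcup$ or $\rhd$, and fix one of these that it contains. Our axioms are as follows.

**(A1)** The identities (U1)–(U9), and hypothesis 1 of Proposition 4.

**(A2)** The identity $m=m[a;c][b;c]$. Also $a\sqcup b=(a\sqcup b)[b][a]$ and $a\rhd b=(a\rhd b)[b]$, when these operations are present.

**(A3)** The fixed operation induces a semilattice operation on $S/{\equiv}$. Write $\preceq$ for the resulting preorder on $S$, treating $\sqcup$ as a join or $\rhd$ as a meet.

**(A4)** For each clause $P\vdash Q$, the identity $\pi_{P,Q}(s,t)=s$, where $s,t$ are new variables.

**(A5)** For each clause $P\vdash Q$, one implication, according to the fixed operation:

- for $\sqcup$: if $s\preceq t\sqcup g$ for all $g\in P$, and $g\preceq t$ for all $g\in Q$, then $s\preceq t$;
- for $\rhd$: if $t\preceq g$ for all $g\in P$, and $t\rhd g\preceq s$ for all $g\in Q$, then $t\preceq s$.

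Since $\equiv$ and $\preceq$ are defined by equations, this is a finite list of quasi-identities. They hold for partial functions, where $\preceq$ is inclusion of domains. For (A4), use Lemma 2.

**Proposition 6.** *Every $\sigma$-algebra $S$ satisfying* (A1)–(A5) *is representable.*

*Proof.* Call $y\subseteq S$ *coherent* if it is a union of $\equiv$-classes and satisfies every instance of every clause, with "defined" read as "in $y$".

*Claim. For coherent $y$, there is a state with support $y$ that refines every update-valuation with support $y$.*

By Lemma 5 there are update-valuations with support $y$. For $a\in y$, let $u(a)$ be the tuple of their values at $a$, and put $u(a)=*$ otherwise. Then $u$ is an update-valuation refining all of them. Coherence and (A2) show that $u$ also preserves the other pointwise operations.

Fix $c$, and let $a\in y$. There are two cases.

- If $b\in y$, then (2) gives $m\in y\iff b;c\in y$. By (A2), $u(m)=u(b;c)$.
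- If $b\notin y$, then (2) gives $b;c\notin y$ and $m\in y\iff a;c\in y$. By (A2), $u(m)=u(a;c)$.

Therefore the map sending $a\in y$ to the singleton $\{u(a;c)\}$, and everything else to $*$, is an update-valuation with support $y$. Since $u$ refines it, $u(a)=u(b)\ne *$ implies $u(a;c)=u(b;c)$. If $u(a)=*$, then $u(a;c)=*$ by the first clause of (2). This proves the claim.

By Proposition 4 and Lemma 1, it now suffices to separate any $a\neq b$ by a state.

*Case $a\equiv b$.* Lemma 5 gives an update-valuation $v$ with $v(a)\neq v(b)$, and both values must be defined. If the support of $v$ violated a clause instance $P\vdash Q$, then (A4) and Lemma 2 would give $v(a)=v(\pi_{P,Q}(a,b))=v(b)$. So the support is coherent, and the claim applies.

*Case $a\not\equiv b$.* We may assume $a\not\preceq b$. Suppose the fixed operation is $\sqcup$. By Zorn's lemma, choose an ideal $I$ of $(S,\preceq)$ that contains $b$ and is maximal subject to omitting $a$. We show that $S\setminus I$ is coherent.

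Suppose a clause instance has $P\cap I=\emptyset$ and $Q\subseteq I$. By maximality, for each $g\in P$ there is $t_g\in I$ with $a\preceq t_g\sqcup g$. Choose $t\in I$ above every $t_g$ and every member of $Q$. Then (A5) gives $a\preceq t$, a contradiction.

If the fixed operation is $\rhd$, the order-dual argument shows that a filter containing $a$ and maximal subject to omitting $b$ is coherent. In both situations the claim gives a state separating $a$ from $b$. ∎

This proves Theorem C for basic signatures.

## 6. The Priestley form

**Proposition 7.** *The category of $\lambda$-spaces is isomorphic to the category of Priestley semicategories.*

*Proof.* In a $\lambda$-space, define $x\le y$ to mean $\Lambda_x\subseteq\Lambda_y$. By (Λ1) this is a Priestley order. The empty subset of $\Lambda$ is thin and prime, so there is an object $\bot$ with $\Lambda_\bot=\emptyset$. It is the least object, and $d(E)=X\setminus\{\bot\}$.

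Every member of $\Lambda$ is a clopen up-set omitting $\bot$. Conversely, let $U$ be such a set. For $x\in U$ and $y\notin U$, some member of $\Lambda$ contains $x$ but not $y$. Using compactness first on the nonempty set $X\setminus U$ and then on $U$, we write $U$ as a finite union of nonempty finite intersections of members of $\Lambda$. So $U\in\Lambda$.

If $d(p)<d(q)$, gluing gives a section $s$ through both $p$ and $q$. For $V\in\Lambda$ containing $r(p)$, the up-set $s^*V$ contains $d(p)$ and hence $d(q)$. Thus $r(q)\in V$, which proves (M).

Now start with a Priestley semicategory. Condition (Λ1) is immediate, and (M) gives (Λ2). Let $\tau$ be prime. Consider the members of $\tau$ together with the complements of the members of $\Lambda\setminus\tau$. A finite intersection of these sets has the form $U\setminus V$, with $V\in\Lambda\setminus\tau$ and either $U=X$ or $U\in\tau$. If $U=X$, it contains $\bot$. If $U\in\tau$, it is nonempty because otherwise $V=U\cup V\in\tau$. By compactness the sets have a common point $x$, and $\Lambda_x=\tau$. So (Λ3) holds.

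Finally, a continuous map pulls $\Lambda'$ back into $\Lambda$ exactly when it is monotone and preserves $\bot$. ∎

Together with Theorem A, this proves Theorem B for $\varepsilon=\emptyset$.

## 7. The remaining operations

Throughout this section, $C$ is a Priestley semicategory. We use two standard facts about Priestley spaces. The sets $U\setminus V$ with $U,V\in\Lambda$ give a neighbourhood base at each $x\ne\bot$. Every nonempty closed set has a maximal element.

**Lemma 8.** *Let $s$ be a section.*

1. *If $y\in\operatorname{ran}s$, then some unshadowed arrow on $s$ has target $y$.*
2. *Suppose $p=s(x):x\to y$ is unshadowed, and $N\subseteq\operatorname{dom}s$ is a clopen neighbourhood of $x$. Then there is a section $s_N$ through $p$ that agrees with $s$ on $N\cap\operatorname{dom}s_N$, and such that $r(s_N(z))=y$ implies $z\in N$.*

*Proof.* (1) Take $x$ maximal in the closed set $\{z\in\operatorname{dom}s:r(s(z))=y\}$. For $z>x$, the arrow $s(z)$ is defined and has target different from $y$. So $s(x)$ is unshadowed.

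(2) Let $G$ be the open set of arrows with target different from $y$. Since $p$ is unshadowed, the compact set $F=\operatorname{dom}s\setminus(N\cup d(G))$ contains no $z\ge x$. Priestley separation and compactness give $U\in\Lambda$ with $x\in U\subseteq\operatorname{dom}s\setminus F$. The clopen set $U\setminus N$ lies in $d(G)$. Let $s_N$ equal $s$ on $U\cap N$, and use gluing to give it values in $G$ on $U\setminus N$. ∎

Over $\lambda$, antidomain is interdefinable with the pair $1,-$:
$$1=\mathsf A(0),\qquad a-b=\mathsf A(b);a,\qquad \mathsf A(a)=1-a.$$
So in proving Theorems B and C we may assume $\mathsf A\notin\varepsilon$.

Let $\mathrm{sub}(e)$ stand for the two identities
$$e;b=e\rhd b,\qquad b;e=(b;e)\rhd b,$$
in which $b$ is universally quantified. To (A1)–(A5) we add the following axioms for the operations in $\varepsilon$.

- **Domain:** $\mathrm{sub}(\mathsf D(a))$ and $\mathsf D(a)\equiv a$.
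- **Identity:** $\mathrm{sub}(1)$ and $1\rhd a=a$.
- **Minus:** $b\rhd(a-b)=0$ and $(b\rhd a)\sqcup(a-b)=a$.
- **Intersection:** $(a\cap b)\rhd a=a\cap b=(a\cap b)\rhd b$, and $a;(b\cap c)=(a;b)\cap(a;c)$, and
$$g\sqcup(e\rhd a)=g\sqcup(e\rhd b)\implies g\sqcup(e\rhd a)=g\sqcup(e\rhd(a\cap b)).\tag{3}$$
- **Range:** $\mathrm{sub}(\mathsf R(a))$, and $a;\mathsf R(a)=a$, and Schein's law [11]
$$a;b=a;c\implies\mathsf R(a)\rhd b=\mathsf R(a)\rhd c.\tag{4}$$

All of these hold for partial functions.

The *canonical* operations on $\Gamma(C)$ are defined as follows. The sections $\mathsf D(s)$, $1$ and $\mathsf R(s)$ consist of the identity arrows over $\operatorname{dom}s$, $X\setminus\{\bot\}$ and $\operatorname{ran}s$ respectively. Minus and intersection are those of partial functions $X\to E$.

### Step 1. The axioms force the conditions on $C$

Suppose $\Gamma(C)$ carries additional operations satisfying these axioms. We show that they are canonical and that $C$ satisfies the conditions in the table.

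First, a section $e$ satisfying $\mathrm{sub}(e)$ consists of identities. Comparing domains in $e;b=e\rhd b$ shows that $r(e(x))$ and $x$ lie in the same members of $\Lambda$, so they are equal. Every arrow lies on some section $b$, so the two identities then say that $e(x)$ is a left and a right identity.

**Domain and identity.** The assertions follow from this observation and the openness of images of sections. For $1$, note that $\operatorname{dom}1=X\setminus\{\bot\}$ is clopen.

**Minus.** The axioms say that $s-t$ is undefined on $\operatorname{dom}t$ and equals $s$ elsewhere. So $\Lambda$ is closed under differences. If $\bot<x<y$, take $U,V\in\Lambda$ with $x\in U$, $x\notin V$ and $y\in V$. Then $U\setminus V$ is not an up-set, a contradiction.

**Intersection.** The first axiom makes $s\cap t$ a common restriction of $s$ and $t$. If $s(x)=t(x)$, then $s$ and $t$ agree on some neighbourhood $\operatorname{dom}e\setminus\operatorname{dom}g$ of $x$. By (3), $s\cap t$ is defined at $x$. So intersection is canonical, and the agreement set of any two sections is a clopen up-set.

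Since agreement sets are closed and $X$ is Hausdorff, $E$ is Hausdorff. If $\bot<x<y$ and $E_y$ had two elements, gluing would give two sections that agree at $x$ and differ at $y$, which is impossible.

Suppose $pq=pq'$, and take sections $s,b,c$ through $p,q,q'$. Then $s;(b\cap c)=(s;b)\cap(s;c)$ is defined at $d(p)$. So $b\cap c$ is defined at $r(p)$, and $q=q'$.

**Range.** The axiom $s;\mathsf R(s)=s$ gives $\operatorname{ran}s\subseteq\operatorname{dom}\mathsf R(s)$. Suppose $y\in\operatorname{dom}\mathsf R(s)\setminus\operatorname{ran}s$. Since $\operatorname{ran}s$ is compact, some neighbourhood $\operatorname{dom}e\setminus\operatorname{dom}g$ of $y$ misses it. Then $s;(g\rhd e)=s;e$. By (4),
$$\mathsf R(s)\rhd(g\rhd e)=\mathsf R(s)\rhd e.$$
Only the right-hand side is defined at $y$, a contradiction.

So $\mathsf R$ is canonical and $\operatorname{ran}s\in\Lambda$. The identities of $C$ are exactly the arrows on the sections $\mathsf R(s)$, so $C$ is unital on $r(E)$.

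Now let $p:x\to y$ be unshadowed, and suppose $pq=pq'$. Take sections $s,b,c$ through $p,q,q'$. The sections $s;b$ and $s;c$ are defined and equal on some clopen neighbourhood $N$ of $x$. Take $s_N$ from Lemma 8. The targets of $s_N$ at points outside $N$ form a compact set omitting $y$. Choose a clopen neighbourhood $W\subseteq\operatorname{dom}b\cap\operatorname{dom}c$ of $y$ that misses this set.

Let $c'$ equal $c$ on $W$ and $b$ on $\operatorname{dom}b\setminus W$. If $s_N(z)$ has target in $W$, then $z\in N$ and $s_N(z)=s(z)$. It follows that $s_N;b=s_N;c'$. By (4), $b$ and $c'$ agree at $y\in\operatorname{ran}s_N$. That is, $q=q'$, so $p$ is epi.

### Step 2. The conditions on $C$ imply representability

Assume the conditions in the table for $\varepsilon$. The canonical operations are then well defined:

- Openness of the set of identities makes the identity sections continuous.
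- If $X\setminus\{\bot\}$ is an antichain, every clopen set omitting $\bot$ belongs to $\Lambda$.
- The conditions for $\cap$ make agreement sets clopen up-sets.

Use the representation $\rho$ of Lemma 1. If $\cap\in\varepsilon$, restrict the base to the pairs $(x,\varphi)$ with $\varphi$ injective on $E_x$. Such pairs exist over every $x$, and they form an invariant set because all arrows are then epi. Distinct arrows from $x$ act differently on *every* such pair. So the restricted $\rho$ is injective and preserves $\cap$.

In either case $\rho$ preserves whichever of $\mathsf D$, $1$ and $-$ are present. This is because $\operatorname{dom}\rho(s)$ consists of all points over $\operatorname{dom}s$, and identities act trivially. If $1\in\varepsilon$, we must also delete the points over $\bot$, and for this no arrow may have target $\bot$. **We therefore read the condition "$\bot$ is isolated" in the table in both senses: $\{\bot\}$ is open, and no arrow meets $\bot$.** The axioms force the second sense as well. Indeed, for this signature we include the identity $a;1=a$ among the axioms for $1$, and in Step 1 it gives $\operatorname{ran}s\subseteq\operatorname{dom}1=X\setminus\{\bot\}$ for every $s$.

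For $\mathsf R$, we must show that each point $(y,\psi)$ with $y\in\operatorname{ran}s$ lies in the range of $\rho(s)$. By Lemma 8, some unshadowed $p:x\to y$ lies on $s$. This arrow is epi, and $E_y^+=E_y$ because $y$ has an identity. So $\varphi(pq)=\psi(q)$ is a well-defined assignment on $pE_y$. Extend it to $E_x^+$. If $\cap\in\varepsilon$, the size of $K$ lets us keep it injective on $E_x$. Then $(x,\varphi)p=(y,\psi)$, as required.

### Step 3. Morphisms

Let $C$ and $C'$ satisfy the conditions for $\varepsilon$. Every $\lambda$-homomorphism $h:\Gamma(C')\to\Gamma(C)$ comes from a unique morphism $(f,\ell)$ by formula (1).

That formula shows that $h$ always preserves minus. Since every arrow lies on a section, it also shows that $h$ preserves $\mathsf D$, $1$ or $\cap$ exactly under the listed conditions.

For range, we always have $\operatorname{ran}h(s)\subseteq f^{-1}(\operatorname{ran}s)$, and every identity of $C'$ lies on some $\mathsf R(s)$. So $h$ preserves $\mathsf R$ exactly when identities lift to identities and
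$$f^{-1}(\operatorname{ran}s)\subseteq\operatorname{ran}h(s)\quad\text{for all sections }s.\tag{5}$$
Condition (L) implies (5) by Lemma 8(1).

Conversely, assume (5). Let $p:x'\to f(y)$ be unshadowed, and fix a section $s$ through $p$. For each clopen neighbourhood $N\subseteq\operatorname{dom}s$ of $x'$, apply (5) to $s_N$. This gives $z$ with $r(h(s_N)(z))=y$. Then $s_N(f(z))$ has target $f(y)$, so $f(z)\in N$ and $h(s)(z)=h(s_N)(z)$. Hence the closed sets
$$\{z\in f^{-1}(N):r(h(s)(z))=y\}$$
are nonempty. They are downward directed, so they have a common point $x$. It satisfies $f(x)=x'$ and $r\ell(x,p)=y$. This proves (L).

### Conclusion

Let $S$ satisfy (A1)–(A5) and the axioms for $\varepsilon$. By Propositions 6 and 7 and Theorem A, its $\lambda$-reduct is isomorphic to $\Gamma(C)$ for a Priestley semicategory $C$. By Step 1, $C$ satisfies the conditions in the table and the additional operations are canonical. By Step 2, $S$ is representable. This completes the proof of Theorem C.

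Every representable algebra satisfies these axioms, so Steps 1 and 2 also give the object correspondence in Theorem B. Step 3 gives the correspondence of morphisms. ∎

## 8. Special cases and examples

**McLean's theorem.** Take $\varepsilon=\{\mathsf A,\mathsf R\}$, which is term equivalent to his signature. The object $\bot$ is isolated and can be deleted. What remains is a category over an unordered Stone space. Condition (M) is vacuous, no arrow is shadowed, and the condition on $\operatorname{ran}s$ says that $r$ is open. These are exactly the objects of [9]. His multivalued functors are recovered as $F(p)=\{p':\ell(d(p),p')=p\}$.

**The locally compact case.** Take $\varepsilon=\{\mathsf D,-\}$. The objects in which no arrow has target $\bot$ are the ample categories of [8], with $\bot$ as a point at infinity. Allowing arrows into $\bot$ removes the assumption of local units.

**Finite bases.** For a representable algebra with $n\ge2$ elements in a signature of Theorem B, we have $|X|\le n$ and $|E_x|<n$. Taking $|K|=n$ gives a representation on at most $n^{n+1}$ points. For signatures with intersection, domain and range, the bound in [10] is doubly exponential.

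**Example 1: an arrow that is not epi.** On $\{0,1,2,3\}$, take the following seven functions: the empty function, the identity and the transposition $(2\,3)$ on $\{1,2,3\}$, and the four extensions of the latter two by $0\mapsto0$ or $0\mapsto1$. They are closed under $\lambda\cup\{\mathsf D,1,\mathsf R\}$.

The dual has objects $\bot<x<y$. Its non-identity arrows are an involution $g$ at $y$ and an arrow $p:x\to y$ with $pg=p$. So $p$ is not epi. It is shadowed, because every arrow from $y$ has target $y$.

**Example 2: override is additional structure.** Take objects $\bot<x<y$, with a copy of $\mathbb Z/2$ at each of $x$ and $y$ and no other arrows. Write a section as the pair of its values at $x$ and $y$.

Consider the bijection that sends $(i,j)$ to $(i+j,j)$ and fixes the three sections undefined at $x$. It preserves $;$, $\mathsf D$, $\mathsf R$, $0$ and $1$, and hence all compatible joins. It does not preserve override, since
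$$(*,0)\sqcup(0,1)=(0,0),\qquad\text{but}\qquad(*,0)\sqcup(1,1)=(1,0).$$
So Theorem B distinguishes structure that a duality based on compatible joins does not see.
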